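\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\hypersetup{hidelinks}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title[Separation conditions for systems with a common attractor]
{Separation Conditions for Self-Affine and Graph-Directed Systems with a Common Attractor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
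Let $K\subset\R^d$ be the common attractor of two finite systems $\Phi$ and $\Psi$ of invertible affine contractions. Suppose that $\Phi$ satisfies the strong open set condition and that $\Psi$ is strongly separated. We prove that $\Phi$ is strongly separated too, under a condition on the linear parts. The condition holds if either system is strongly irreducible, if all the linear parts commute, or if all the maps are similitudes. The last case is a recent theorem of Ma. For similitudes we show further that any two generating systems with the open set condition have overlaps of comparable size at all scales. We also answer Ma's question on graph-directed systems in the negative.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns the extent to which the separation properties of an iterated function system are determined by its attractor.

By an \emph{affine iterated function system} (affine IFS) on $\R^d$ we mean a family $\Phi=\{\phi_i\}_{i=1}^m$ of $m\geq2$ invertible affine contractions. Its \emph{attractor} is the unique non-empty compact set $K$ with $K=\bigcup_i\phi_i(K)$; see \cite{Hut}. We say that $\Phi$ \emph{generates} $K$, and we call the sets $\phi_i(K)$ the \emph{pieces} of $\Phi$.

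The \emph{strong separation condition} (SSC) asks that the pieces be pairwise disjoint. The \emph{open set condition} (OSC) asks for a non-empty open set $U$ whose images $\phi_i(U)$ are pairwise disjoint and contained in $U$. If $U$ can be chosen to meet $K$, the \emph{strong open set condition} (SOSC) holds. The SSC implies the SOSC. Schief \cite{Sch} proved that the OSC and the SOSC are equivalent for similitudes. For affine maps they differ, and the SOSC is the usual hypothesis.

One set may have many generating systems; see \cite{FW,EKM,Alg,AH} for results on their structure. Feng, Ruan and Xiong \cite[Question~1.1]{FRX} recorded the following question, which they trace to Lau, Luo and Urba\'nski.

\medskip
\noindent\textbf{Question.}
\emph{If two IFSs of similitudes have the same attractor, and one satisfies the SSC, can the other satisfy the OSC without satisfying the SSC?}
\medskip

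They showed that it cannot if its contraction ratios are all equal. Ma \cite[Theorem~1.1]{Ma} then gave the same answer for arbitrary ratios.

Our main result carries this over to self-affine sets. A linear group acts \emph{strongly irreducibly} on a space $V\neq\{0\}$ if no non-zero proper subspace of $V$ has a finite orbit. An affine IFS is strongly irreducible if the group generated by its linear parts acts in this way on $\R^d$. We call a group $\Gamma\subset GL_d(\R)$ \emph{admissible} if there is a decomposition into $\Gamma$-invariant subspaces
\begin{equation}\label{eq:dec}
\R^d=V_0\oplus V_1\oplus\cdots\oplus V_\kappa
\end{equation}
such that the commutator subgroup $[\Gamma,\Gamma]$ acts on $V_0$ as a bounded group, and $\Gamma$ acts strongly irreducibly on each of $V_1,\dots,V_\kappa$. We allow $V_0=\{0\}$ or $\kappa=0$.

\begin{theorem}\label{thm:main}
Let $\Phi$ and $\Psi$ be affine IFSs on $\R^d$ with the same attractor, whose linear parts together generate an admissible group. If $\Phi$ satisfies the SOSC and $\Psi$ satisfies the SSC, then $\Phi$ satisfies the SSC.
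\end{theorem}

The group is admissible in each of the following cases.
\begin{itemize}
\item[(a)] All the maps are similitudes. In view of Schief's result, this case is Ma's theorem.
\item[(b)] All the linear parts commute. This covers diagonal systems, such as those defining Bedford--McMullen and Bara\'nski carpets and sponges.
\item[(c)] One of the systems is strongly irreducible, and the other is arbitrary.
\end{itemize}
Thus, if a strongly irreducible affine IFS satisfies the SOSC but not the SSC, then no affine IFS with the SSC generates its attractor.

The SOSC cannot be weakened to the OSC. On $\R\times\R^2$, take the four maps $(x,y)\mapsto((x+t)/3,Ay/3)$, where $t\in\{0,2\}$ and $A$ is $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ or its transpose. Their group is admissible, they satisfy the OSC with $U=(0,1)\times(0,\infty)^2$, and their pieces coincide in pairs. Yet the two maps with a fixed $A$ generate the same set and satisfy the SSC.

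Elekes, Keleti and M\'ath\'e \cite[Proposition~4.3]{EKM} proved that the similitudes mapping an SSC self-similar set into itself form a discrete set, provided the set lies in no hyperplane. The proof of Theorem~\ref{thm:main} yields a self-affine counterpart.

\begin{theorem}\label{thm:finite}
Let $K$ be the attractor of a strongly irreducible affine IFS $\{\psi_j\}_{j=1}^n$ with the SSC. There is a finite set $\mathcal F$ of invertible affine maps such that every non-constant affine map $h$ with $h(K)\subseteq K$ has the form $\psi_{j_1}\circ\cdots\circ\psi_{j_\ell}\circ f$ with $\ell\geq0$ and $f\in\mathcal F$.
\end{theorem}

Ma's theorem can also be strengthened within the class of similitudes, by dropping the assumption that one system satisfies the SSC. Write $A_\rho$ for the open $\rho$-neighbourhood of a set $A$ and $\cL^d$ for Lebesgue measure, and put
\[
Z_\Phi=\bigcup_{i\neq i'}\phi_i(K)\cap\phi_{i'}(K),\qquad
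\Omega_\Phi(\rho)=\cL^d\Bigl(\bigcup_{i\neq i'}\phi_i(K)_\rho\cap\phi_{i'}(K)_\rho\Bigr).
\]

\begin{theorem}\label{thm:overlap}
Let $\Phi$ and $\Psi$ be IFSs of similitudes which satisfy the OSC and have the same attractor $K$. Let $a_*$ be the least contraction ratio in $\Phi$. There is $C>0$ such that the following hold for all $\rho>0$.
\begin{itemize}
\item[(i)] $\Omega_\Phi(\rho)\leq C\,\Omega_\Psi(\rho/a_*)$.
\item[(ii)] If $K$ is connected, then $\cL^d((Z_\Phi)_\rho)\leq C\,\cL^d((Z_\Psi)_\rho)$.
\end{itemize}
\end{theorem}

The SSC for $\Psi$ means that $\Omega_\Psi$ vanishes near $0$, so (i) again contains Ma's theorem. The roles of $\Phi$ and $\Psi$ may be exchanged. Hence, for connected $K$, the upper and lower box dimensions of $Z_\Phi$ do not depend on the OSC generating system, and neither does the finiteness of $Z_\Phi$.

Ma \cite[Question~5.1]{Ma} raised a further question. Its terms are recalled in Section~\ref{sec:graph}.

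\medskip
\noindent\textbf{Question.}
\emph{Two graph-directed systems of similitudes share a strongly connected graph and an attractor with non-singleton components. One satisfies the SSC and the other the OSC. Must the latter satisfy the SSC?}
\medskip

The answer is no, but it becomes yes under a spectral condition.

\begin{theorem}\label{thm:graph}
\textup{(i)} There are two graph-directed systems of similitudes on $\R$, with the same strongly connected two-vertex graph and the same attractor, a pair of Cantor sets, such that one satisfies the SSC and the other satisfies the OSC but not the SSC.

\textup{(ii)} Let $\Phi$ and $\Psi$ be graph-directed systems of similitudes on strongly connected graphs with the same vertex set. Suppose that they have the same attractor, whose components have Hausdorff dimension $s$, that $\Phi$ satisfies the OSC, and that $\Psi$ satisfies the SSC. Let $b_e$ be the ratios of $\Psi$, and put $\mathbf B(z)_{vv'}=\sum_{e:v\to v'}b_e^z$. If $\det(I-\mathbf B(t))\neq0$ for $0\leq t<s$, then $\Phi$ satisfies the SSC.
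\end{theorem}

For a single vertex the determinant condition is automatic.

Let us indicate how the proof of Theorem~\ref{thm:main} relates to \cite{Ma}. Ma counts the $r$-chain components of $K$, in the sense of \cite{RRY}. The count is additive over the pieces of $\Psi$ and strictly subadditive over those of $\Phi$, and the two relations can be compared because dilations commute. We borrow this outline. For affine maps, however, chain components are not preserved, the linear parts need not commute, and there is no similarity dimension to supply weights.

We therefore let the scale $r$ range over the abelianization of the linear group, and we join points by affine copies of $K$. The main task is to show that copies of small scale have small diameter, that is, to exclude long thin copies. The weights then come from a measure that is self-affine for both systems, and the count is replaced by entropy. An overlap creates an entropy defect. The SSC forces this defect to decay at most polynomially along some sequence of scales, while the SOSC makes it decay exponentially.

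Section~\ref{sec:maps} excludes thin copies, and Section~\ref{sec:cells} constructs the components and the measure. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and Theorems~\ref{thm:finite} and~\ref{thm:overlap} in Section~\ref{sec:further}. Section~\ref{sec:graph} proves Theorem~\ref{thm:graph} and ends with a question.

\section{Affine self-maps and singular limits}\label{sec:maps}

In this section and the next, $\Phi=\{\phi_i\}_{i=1}^m$ and $\Psi=\{\psi_j\}_{j=1}^n$ are affine IFSs with attractor $K$. We assume that $\Psi$ satisfies the SSC, that $K$ lies in no hyperplane, and that the group $\Gamma$ generated by all the linear parts is admissible, with decomposition \eqref{eq:dec}.

We write $L_h$ for the linear part of an affine map $h$, and we denote composition by juxtaposition. For a possibly empty word $w=j_1\cdots j_\ell$, put $|w|=\ell$ and $\psi_w=\psi_{j_1}\cdots\psi_{j_\ell}$, and call $\psi_w(K)$ a \emph{cylinder} of level $\ell$. Other products indexed by words are defined likewise. An \emph{$\eta$-chain} is a finite sequence of points with consecutive distances at most $\eta$.

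Let $\delta=\min_{j\neq j'}\dist(\psi_j(K),\psi_{j'}(K))$. Then
\begin{equation}\label{eq:gap}
|x-y|\geq\delta\qquad\text{for }x\in K,\ y\in\psi_w^{-1}(K)\setminus K.
\end{equation}
Indeed, write $w=w'w''$, where $w'$ is the longest prefix with $\psi_w(y)\in\psi_{w'}(K)$. The contraction $\psi_{w''}$ sends $x$ and $y$ into different pieces of $\Psi$.

Let $\cM$ be the set of affine maps $h$, possibly singular, such that $h(K)\subseteq K$ and $L_hV_k\subseteq V_k$ for all $k$. This is a semigroup, and it is compact because $K$ lies in no hyperplane. It contains the monoid $\cS$ generated by $\Phi\cup\Psi$. We shall use the following observation.
\begin{itemize}
\item[($*$)] If $f,h\in\cM$, and $L_f$ and $L_h$ are both non-zero on the same $V_k$ with $k\geq1$, then $fah$ is non-constant for some $a\in\cS$.
\end{itemize}
Indeed, the spaces $L_aL_hV_k$, $a\in\cS$, span a non-zero $\Gamma$-invariant subspace of $V_k$, which must be $V_k$.

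By an \emph{ideal} we mean a closed set $\cI\subseteq\cM$ such that $\cM\cI\cM\subseteq\cI$, and such that $\psi_j^{-1}h\in\cI$ whenever $h\in\cI$ and $h(K)\subseteq\psi_j(K)$. Every non-constant $f\in\cI$ factors as
\begin{equation}\label{eq:factor}
f=\psi_wh,\qquad h\in\cI,\quad\diam h(K)\geq\delta;
\end{equation}
take the longest $w$ with $f(K)\subseteq\psi_w(K)$.

Step 2 of the next proof adapts an idea of Fraser, Henderson, Olson and Robinson \cite{FHOR}. They build long chains in self-similar sets from relative maps $f^{-1}f'$ close to the identity; these are the neighbour maps of Bandt and Graf \cite{BG}.

\begin{lemma}\label{lem:finite}
Let $g$ have least rank among the non-constant members of an ideal $\cI$, and suppose that $L_g$ vanishes on $V_0$. Then $\{f\in g\cM:\|L_f\|\geq c\}$ is finite for every $c>0$.
\end{lemma}

\begin{proof}
Put $W=g(\R^d)$ and $Y=g(K)\subseteq K$, so that $Y$ affinely spans $W$. Let $\cT$ be the set of non-constant restrictions $f|_W$ with $f\in g\cM$. If $f|_W$ is non-constant, then $fg\in\cI$ has rank at least $\dim W$. Thus $\cT$ is a semigroup of affine bijections of $W$, each mapping $Y$ into $Y$. If $f\in g\cM$ and $L_f$ is non-zero on $V_k$, then so is $L_g$, and $k\geq1$. Hence ($*$) gives:
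\begin{equation}\label{eq:transverse}
\text{for each non-constant $f\in g\cM$ there is $a\in\cS$ with $fa|_W\in\cT$.}
\end{equation}

\emph{Step 1. For each $\rho>0$ there is $\eta>0$ such that, for all $f\in\cT$, every $\eta$-chain in $f^{-1}(Y)$ starting in $Y$ has diameter less than $\rho$.}

Write $fg=\psi_wh$ as in \eqref{eq:factor}. The members of $\cI$ which have rank at most $\dim W$ and map $K$ to a set of diameter at least $\delta$ form a compact set, and they all have rank exactly $\dim W$. Their non-zero singular values are therefore bounded away from $0$ and $\infty$. The map $\tilde f=\psi_w^{-1}f:W\to\R^d$ satisfies $\tilde fg=h$, so it is bi-Lipschitz with a constant $C_0$ independent of $f$.

Now $\tilde f$ sends our chain to a $C_0\eta$-chain in $\psi_w^{-1}(K)$ starting in $K$. If $C_0\eta<\delta$, this chain stays in $K$ by \eqref{eq:gap}. For $\eta$ small enough, it lies in a single cylinder of diameter less than $\rho/C_0$. This proves Step 1.

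\smallskip
For an affine map $\Delta$ from $W$ to the vector space $W-W$, put $\|\Delta\|=\max_{y\in Y}|\Delta(y)|$. This is a norm.

\emph{Step 2. The numbers $\|f^{-1}f'-\id\|$, for distinct $f,f'\in\cT$, are bounded away from zero.}

For $\theta\in\cT$ put $\Delta^\theta=L_\theta^{-1}\Delta\theta$. The operators $\Delta\mapsto\Delta^\theta$ are linear and invertible, and $(\Delta^\theta)^{\theta'}=\Delta^{\theta\theta'}$. If $f^{-1}f'=\id+\Delta$, then $(f\theta)^{-1}f'\theta=\id+\Delta^\theta$.

For each word $w$, \eqref{eq:transverse} provides a map $g\psi_wa|_W\in\cT$. When $w$ is long, this is a contraction with fixed point in $g\psi_w(K)$. Such fixed points are dense in $Y$. So there is a finite set $\Theta\subset\cT$ of contractions whose fixed points affinely span $W$. If $\Delta\neq0$, then $\Delta$ is non-zero at the fixed point of some $\theta\in\Theta$, and then $\|\Delta^{\theta^t}\|\to\infty$ as $t\to\infty$.

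Choose a finite set $\mathcal A\subset\cT$ whose operators $\Delta\mapsto\Delta^a$ have the same linear span as those of all of $\cT$. For $h\in\cT$ define a norm by
\[
\|\Delta\|_h=\max_{a\in\mathcal A}\|\Delta^{ah}\|.
\]
For $\theta\in\Theta$ and $a\in\mathcal A$, the operator of $\theta a$ is a fixed linear combination of those of $\mathcal A$. Hence there is $C_1\geq1$, independent of $h$, such that
\[
\|\Delta^\theta\|_h\leq C_1\|\Delta\|_h\qquad(\theta\in\Theta).
\]

Suppose that Step 2 fails, and fix $\varepsilon>0$. We claim that for each $h\in\cT$ there are $e,e'\in\cT$ with
\begin{equation}\label{eq:tune}
\varepsilon/C_1\leq\|(eh)^{-1}e'h-\id\|\leq\varepsilon.
\end{equation}
Pick $f,f'\in\cT$ such that $\Delta=f^{-1}f'-\id$ satisfies $0<\|\Delta\|_h<\varepsilon/C_1$. For a suitable $\theta\in\Theta$ there is a least $t$ with $\|\Delta^{\theta^t}\|_h\geq\varepsilon/C_1$, and this norm is then at most $\varepsilon$. If $a\in\mathcal A$ attains the maximum defining it, then $e=f\theta^ta$ and $e'=f'\theta^ta$ satisfy \eqref{eq:tune}.

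Start from any $h_0\in\cT$. Given $h_{\ell-1}$, choose $e_\ell,e'_\ell$ by \eqref{eq:tune}, and put
\[
h_\ell=e_\ell h_{\ell-1},\qquad u_\ell=h_\ell^{-1}e'_\ell h_{\ell-1}.
\]
The sets $Y_\ell=h_\ell^{-1}(Y)$ contain $Y$. Since $e_\ell$ and $e'_\ell$ map $Y$ into $Y$, we have
\[
Y_{\ell-1}\cup u_\ell(Y_{\ell-1})\subseteq Y_\ell.
\]
Let $u$ be a limit point of $(u_\ell)$, and let $Y_\infty$ be the closure of $\bigcup_\ell Y_\ell$. Then $u(Y_\infty)\subseteq Y_\infty$ and $0<\|u-\id\|\leq\varepsilon$.

A matrix $T$ with $\|T-I\|\leq\frac12$ satisfies $\|T^2-I\|\geq\frac32\|T-I\|$ in operator norm. Representing affine maps by matrices, we obtain $\rho>0$, depending only on $Y$, such that $\|u^t-\id\|\geq2\rho$ for some $t\geq1$. Take the least such $t$, and take $y\in Y$ with $|u^t(y)-y|\geq2\rho$. The points $y,u(y),\dots,u^{t-1}(y)$ lie within $2\rho$ of $Y$. So $y,u(y),\dots,u^t(y)$ is a $C_2\varepsilon$-chain in $Y_\infty$, where $C_2$ depends only on $Y$.

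Let $\eta$ correspond to $\rho$ in Step 1. We may assume that $\varepsilon$ was chosen with $C_2\varepsilon<\eta$. Approximating the chain by points of a single $Y_\ell$, we obtain an $\eta$-chain in $h_\ell^{-1}(Y)$ which starts at $y$ and has diameter at least $\rho$. This contradicts Step 1.

\smallskip
\emph{Step 3. Conclusion.} If the lemma fails, then by compactness there are distinct $f_t\in g\cM$ converging to a non-constant $f\in g\cM$. Choose $\ell$ so large that any set meeting every cylinder of level $\ell$ affinely spans $\R^d$. For each $w$ of length $\ell$, choose $a_w\in\cS$ with $f\psi_wa_w|_W\in\cT$. For large $t$, the map $f_t\psi_wa_w|_W$ also lies in $\cT$, and by Step 2 it equals $f\psi_wa_w|_W$. Thus $f_t=f$ on $\psi_wa_w(Y)\subseteq\psi_w(K)$ for every such $w$. Hence $f_t=f$ for all large $t$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:singular}
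Let $h\in\cM$. If $L_h$ vanishes on $V_0$ and is singular on each of $V_1,\dots,V_\kappa$, then $h$ is constant.
\end{proposition}

\begin{proof}
The maps in question form an ideal $\cI$. Suppose that it has a non-constant member, and let $g$ be one of least rank. Let $\mathcal H$ be the compact set of $h\in\cM$ such that $\diam h(K)\geq\delta$ and $L_h$ vanishes on every $V_k$ on which $L_g$ vanishes. By ($*$) and compactness, there is $c>0$ such that each $h\in\mathcal H$ admits $b\in\cS$ with $\|L_{gbh}\|\geq c$.

Given $a\in\cS$, write $ga=\psi_wh$ as in \eqref{eq:factor}. Then $h\in\mathcal H$, and we choose $b$ as above. The map $gbh\in\cI$ is non-constant, so its rank is at least that of $g$, which is that of $h$. Therefore
\[
\ker L_{gbh}=\ker L_h=L_a^{-1}(\ker L_g).
\]
By Lemma~\ref{lem:finite}, the family $\{L_a^{-1}(\ker L_g):a\in\cS\}$ is finite. The inverse of each generator of $\Gamma$ maps this family into itself, so $\Gamma$ permutes it. Choose $k\geq1$ such that $L_g$ is non-zero on $V_k$. Then $V_k\cap\ker L_g$ is a non-zero proper subspace of $V_k$ with a finite orbit, contrary to strong irreducibility.
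\end{proof}

\section{Cell components and a common invariant measure}\label{sec:cells}

We now define a substitute for chain components and use it to construct a measure. Let $\Lambda=\Gamma/[\Gamma,\Gamma]$, a countable abelian group written multiplicatively. If $L_h\in\Gamma$, let $[h]\in\Lambda$ be its class, and put $a_i=[\phi_i]$ and $b_j=[\psi_j]$.

Give $V_0$ the $[\Gamma,\Gamma]$-invariant norm $x\mapsto\sup\{|\gamma x|:\gamma\in[\Gamma,\Gamma]\}$. If $\gamma\in\Gamma$ represents $r\in\Lambda$, set
\[
\sigma(r)=\max\bigl\{\|\gamma|_{V_0}\|,\ |\det(\gamma|_{V_1})|,\ \dots,\ |\det(\gamma|_{V_\kappa})|\bigr\}.
\]
This does not depend on the representative, and $\sigma(rr')\leq\sigma(r)\sigma(r')$. With $\lambda<1$ the largest Lipschitz constant in $\Psi$, we have
\begin{equation}\label{eq:decay}
\sigma(b_w)\leq C\lambda^{|w|}.
\end{equation}
Here and below, $C$ denotes a constant that may change from line to line.

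\begin{definition}
Let $r\in\Lambda$. An \emph{$r$-cell} is a set $h(K)\subseteq K$, where $h$ is affine, $L_h\in\Gamma$ and $\sigma([h]/r)\leq1$. The \emph{$r$-components} are the classes of the smallest equivalence relation on $K$ for which any two points of an $r$-cell are equivalent. We write $\cQ(r)$ for the set of $r$-components and $N(r)$ for their number.
\end{definition}

By \eqref{eq:decay}, all cylinders of high enough level are $r$-cells. So $\cQ(r)$ is a finite partition of $K$ into compact, relatively open sets.

\begin{lemma}\label{lem:cells}
The following statements hold.
\begin{itemize}
\item[(i)] Each $h\in\cS$ maps every $(r/[h])$-component into an $r$-component. Every $r$-component contained in $h(K)$ is the image of an $(r/[h])$-component.
\item[(ii)] There is $\sigma_0>0$ such that, whenever $\sigma(r)<\sigma_0$,
\[
\cQ(r)=\{\psi_j(Q):1\leq j\leq n,\ Q\in\cQ(r/b_j)\}.
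\]
\item[(iii)] There is $\alpha>0$ such that $\diam Q\leq C\sigma(r)^\alpha$ for all $r$ and all $Q\in\cQ(r)$.
\item[(iv)] For each $t\in\Lambda$ there is $C_t$ such that $N(rt)\leq C_tN(r)$ for all $r$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The map $h$ carries the $(r/[h])$-cells bijectively to the $r$-cells contained in $h(K)$. Any two points of a component are linked by a sequence of overlapping cells inside that component. Both assertions follow.

(ii) An $r$-cell has the form $h(K)$ with $h\in\cM$ and $\sigma([h])\leq\sigma(r)$. If there were such maps with $\sigma([h])\to0$ and $\diam h(K)\geq\delta$, a limit point of them would contradict Proposition~\ref{prop:singular}. So for small $\sigma(r)$ every $r$-cell, and hence every $r$-component, lies in one piece of $\Psi$. Now apply (i).

(iii) Choose $\tau\geq2$ with $\tau\geq\sigma(1/b_j)$ for all $j$. If $\sigma(r)\tau^\ell<\sigma_0$, then $\ell$ applications of (ii) place each $r$-component in a cylinder of level $\ell$. Its diameter is then at most $\lambda^\ell\diam K$.

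(iv) Choose $\ell$ such that $\sigma(b_w/t)\leq1$ whenever $|w|=\ell$. For these words every $r$-cell is an $(rt/b_w)$-cell, so $N(rt/b_w)\leq N(r)$. By (i),
\[
N(rt)\leq\sum_{|w|=\ell}N(rt/b_w)\leq n^\ell N(r).\qedhere
\]
\end{proof}

Suppose from now on that $\Phi$ satisfies the SOSC with open set $U$. Since $K\subseteq\overline U$,
\begin{equation}\label{eq:U}
\phi_u(U)\cap\phi_{u'}(K)=\varnothing\qquad\text{for distinct words $u,u'$ of equal length.}
\end{equation}
We write $h\mu$ for the image of a measure $\mu$ under a map $h$.

\begin{proposition}\label{prop:measure}
There are a Borel probability measure $\mu$ on $K$ and probability vectors $(p_i)$ and $(q_j)$ with positive entries such that
\[
\mu=\sum_{i=1}^mp_i\,\phi_i\mu=\sum_{j=1}^nq_j\,\psi_j\mu.
\]
\end{proposition}

\begin{proof}
Choose a word $v$ with $\psi_v(K)\subset U$, and fix $\ell$. By \eqref{eq:U}, the compact sets $\phi_u\psi_v(K)$ with $|u|=\ell$ are pairwise disjoint and relatively open in $K$. When $\sigma(r)$ is small enough in terms of $\ell$, Lemma~\ref{lem:cells}(iii) shows that each of them is a union of $r$-components. Parts (i) and (iv) of that lemma then give
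\begin{equation}\label{eq:count}
\sum_{|u|=\ell}N(r/a_u)\leq C_{b_v}\sum_{|u|=\ell}N\bigl(r/(a_ub_v)\bigr)\leq C_{b_v}N(r).
\end{equation}

Let $\mathcal C$ be the convex cone of families $\nu=(\nu_r)_{r\in\Lambda}$ of finite Borel measures on $K$ such that, for all $r,t\in\Lambda$ and $\ell\geq1$,
\begin{gather}
\nu_r=\sum_j\psi_j\nu_{r/b_j},\qquad \nu_r\leq\sum_i\phi_i\nu_{r/a_i},\label{eq:cone1}\\
\nu_{rt}(K)\leq C_t\nu_r(K),\qquad\sum_{|u|=\ell}\nu_{r/a_u}(K)\leq C_{b_v}\nu_r(K).\label{eq:cone2}
\end{gather}
Its base $\{\nu\in\mathcal C:\nu_1(K)=1\}$ is compact in the product of the weak-$*$ topologies.

The base is non-empty. To see this, choose a point $x_Q$ in each component $Q$, and let $\nu_r^{(k)}$ give mass $1/N(b_1^k)$ to each $x_Q$ with $Q\in\cQ(rb_1^k)$. Its total mass is at most $C_r$, and it equals $1$ when $r=1$. Let $k\to\infty$ along a subsequence on which these measures converge for every $r$. The diameters of the components tend to zero, so Lemma~\ref{lem:cells}(i) and (ii) give \eqref{eq:cone1} in the limit. Lemma~\ref{lem:cells}(iv) and \eqref{eq:count} give \eqref{eq:cone2}.

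The shifts $(S_t\nu)_r=\nu_{r/t}$ commute and preserve $\mathcal C$, and a standard argument gives them a common eigenvector. On the base we have $\nu_{1/t}(K)\geq1/C_t$, so $\nu\mapsto S_t\nu/\nu_{1/t}(K)$ is a continuous self-map of the base. By the Schauder--Tychonoff theorem it has a fixed point. Thus $S_t$ has an eigenvector in $\mathcal C$ with a positive eigenvalue $c$. The subcone $\{\nu\in\mathcal C:S_t\nu=c\nu\}$ is again closed, convex and invariant under all shifts, so the argument can be repeated inside it.

Doing this for $t=a_1,\dots,a_m,b_1,\dots,b_n$ in turn, we obtain $\nu$ in the base and positive numbers $p_i,q_j$ with
\[
\nu_{r/a_i}=p_i\nu_r,\qquad\nu_{r/b_j}=q_j\nu_r\qquad(r\in\Lambda).
\]
Put $\mu=\nu_1$. By \eqref{eq:cone1}, we have $\mu=\sum_jq_j\psi_j\mu$ and $\mu\leq\sum_ip_i\phi_i\mu$. By \eqref{eq:cone2}, the powers $(\sum_ip_i)^\ell$ are bounded, so $\sum_ip_i\leq1$. Comparing total masses completes the proof.
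\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

In this section we compare the entropies of the partitions $\cQ(r)$ with respect to the common measure.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first reduce to the case where $K$ lies in no hyperplane. All the maps preserve the affine hull of $K$, and restricting to it preserves the SOSC and the SSC. It remains to see that $\Gamma$ acts admissibly on the direction space $E$ of the hull. Absorb into $V_0$ each $V_k$ on which $[\Gamma,\Gamma]$ is bounded. Then the $\Gamma$-modules $V_0$ and $V'=V_1\oplus\cdots\oplus V_\kappa$ have no common composition factor, so $E=(E\cap V_0)\oplus(E\cap V')$. The second summand is a direct sum of modules each isomorphic to some $V_k$ with $k\geq1$, as required.

Suppose that $\Phi$ fails the SSC. Take $\mu$, $p$ and $q$ from Proposition~\ref{prop:measure}. Every cylinder has positive measure, and hence so does every component. Write $H$ for Shannon entropy, and put
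\[
\mathcal E(r)=-\sum_{Q\in\cQ(r)}\mu(Q)\log\mu(Q),\qquad
D(r)=H(p)+\sum_ip_i\mathcal E(r/a_i)-\mathcal E(r).
\]

\emph{Step 1. The defect $D$ is positive.}
Let $I$ and $X$ be independent, with laws $p$ and $\mu$. Then $\phi_I(X)$ has law $\mu$. Let $\xi$ be the pair consisting of $I$ and the $(r/a_I)$-component of $X$, and let $\zeta$ be the $r$-component of $\phi_I(X)$. By Lemma~\ref{lem:cells}(i), $\zeta$ is a function of $\xi$. Hence
\begin{equation}\label{eq:conditional}
D(r)=H(\xi)-H(\zeta)=H(\xi\mid\zeta).
\end{equation}
There are $i\neq i'$ and $x,x'\in K$ with $\phi_i(x)=\phi_{i'}(x')$. They give two distinct values of $\xi$, both of positive probability, with the same value of $\zeta$. Thus $D(r)>0$ for every $r\in\Lambda$.

\smallskip
\emph{Step 2. A lower bound.}
Since $\mu(\psi_j(Q))=q_j\mu(Q)$, Lemma~\ref{lem:cells}(ii) gives
\[
\mathcal E(r)=H(q)+\sum_jq_j\mathcal E(r/b_j)\qquad\text{when }\sigma(r)<\sigma_0.
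\]
By \eqref{eq:decay}, we can choose $r_0$, a high power of $b_1$, so that $\sigma(r_0b_w)<\sigma_0$ and $\sigma(r_0b_w/a_i)<\sigma_0$ for all $w$ and $i$. Substitute the last identity into each term of $D(r)$. As $\Lambda$ is abelian, we obtain
\begin{equation}\label{eq:harmonic}
D(r)=\sum_jq_jD(r/b_j)\qquad\text{for all $r$ of the form }r_0b_w.
\end{equation}
Define
\[
\Sigma_\ell=\sum_{e_1+\cdots+e_n=\ell}D(r_0b_1^{e_1}\cdots b_n^{e_n}),
\]
where the $e_j$ are non-negative integers. Apply \eqref{eq:harmonic} to each term of $\Sigma_{\ell+1}$, and discard the $j$th summand whenever $e_j=0$. This gives $\Sigma_{\ell+1}\geq\sum_jq_j\Sigma_\ell=\Sigma_\ell$. Therefore
\begin{equation}\label{eq:lower}
\Sigma_\ell\geq D(r_0)>0\qquad\text{for all }\ell.
\end{equation}

\emph{Step 3. An upper bound.}
Let $F(\rho)$ be the set of points of $K$ at distance at most $\rho$ from two different pieces of $\Phi$. We claim that
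\begin{equation}\label{eq:boundary}
\mu(F(\rho))\leq C\rho^\beta\qquad\text{for some }\beta>0.
\end{equation}
Choose a non-empty word $v$ and $\eta>0$ with $\phi_v(K)_\eta\subseteq U$. Let $c$ be the least singular value of the maps $L_{\phi_i}$. Consider a word $u=iu_1\cdots u_\ell$, where each block $u_k$ has length $|v|$. If some block equals $v$, then the $\eta c^{\ell|v|}$-neighbourhood of $\phi_u(K)$ lies in $\phi_i(U)$, and by \eqref{eq:U} it meets no piece other than $\phi_i(K)$. The remaining words have total weight $(1-p_v)^\ell$. Since $\mu=\sum_up_u\phi_u\mu$, we get $\mu(F(\rho))\leq(1-p_v)^\ell$ for $\rho<\eta c^{\ell|v|}$. This proves \eqref{eq:boundary}.

If an $r$-component $Q$ meets only one piece of $\Phi$, then the event $\zeta=Q$ determines $\xi$, by Lemma~\ref{lem:cells}(i). All other $r$-components lie in $F(C\sigma(r)^\alpha)$, by Lemma~\ref{lem:cells}(iii). The variable $\xi$ takes $\sum_iN(r/a_i)$ values, so \eqref{eq:conditional} and \eqref{eq:boundary} give
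\[
D(r)\leq C\sigma(r)^{\alpha\beta}\log\sum_iN(r/a_i).
\]
Take $r=r_0b_w$ with $|w|=\ell\geq1$. By Lemma~\ref{lem:cells}(iv), applied once for each letter of $w$, the logarithm is at most $C\ell$. Together with \eqref{eq:decay}, this yields
\[
\Sigma_\ell\leq C(\ell+1)^n\,\ell\,\lambda^{\alpha\beta\ell}\longrightarrow0,
\]
which contradicts \eqref{eq:lower}.
\end{proof}

\section{Proofs of the finiteness and overlap theorems}\label{sec:further}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
The direction space of the affine hull of $K$ is non-zero and invariant, so it is $\R^d$. Apply Section~\ref{sec:maps} with $\Phi=\Psi$, $V_0=\{0\}$ and $V_1=\R^d$. Then $\cM$ consists of all affine maps sending $K$ into $K$, and its non-constant members are invertible by Proposition~\ref{prop:singular}. Hence Lemma~\ref{lem:finite} applies with $\cI=\cM$ and $g=\id$. It shows that $\mathcal F=\{f\in\cM:\diam f(K)\geq\delta\}$ is finite, and \eqref{eq:factor} completes the proof.
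\end{proof}

From now on all maps are similitudes, and $a_i$ and $b_j$ denote the contraction ratios of $\phi_i$ and $\psi_j$. If both systems satisfy the OSC, then $\sum_ia_i^s=\sum_jb_j^s=1$, where $s$ is the Hausdorff dimension of $K$ \cite{Hut}. For a measurable, locally bounded function $f$ on $(0,\infty)$, put
\[
D_af(\rho)=\sum_if(\rho/a_i)-f(\rho),\qquad
F_af(t)=\sum_ia_i^s\int_t^{t/a_i}\rho^{s-1}f(\rho)\,d\rho,
\]
and define $D_b$ and $F_b$ in the same way. The average $F_a$ and formula \eqref{eq:ma} below come from \cite[Section~3]{Ma}. We apply them to volumes of neighbourhoods, whose renewal equations are classical; see \cite{Gat}.

\begin{lemma}\label{lem:exchange}
If $f$, $D_af$ and $D_bf$ are non-negative, then $F_bD_af=F_aD_bf$.
\end{lemma}

\begin{proof}
For any measurable, locally bounded $f$, a change of variables gives
\begin{equation}\label{eq:ma}
\int_\varepsilon^t\rho^{s-1}D_af(\rho)\,d\rho=F_af(t)-F_af(\varepsilon),
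\end{equation}
and likewise for $b$. For our $f$, the right-hand side is at most $F_af(t)$. So the non-negative function $\rho^{s-1}D_af(\rho)$ is integrable near $0$, and $F_bD_af(\varepsilon)\to0$ as $\varepsilon\to0$. Similarly, $F_aD_bf(\varepsilon)\to0$. Since $D_bD_af=D_aD_bf$, formula \eqref{eq:ma} gives
\[
F_bD_af(t)-F_bD_af(\varepsilon)=F_aD_bf(t)-F_aD_bf(\varepsilon).
\]
Let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:overlap}]
(i) Take $f(\rho)=\rho^{-d}\cL^d(K_\rho)$. Then
\[
\rho^dD_af(\rho)=\int\Bigl(\sum_i\mathbf 1_{\phi_i(K)_\rho}-\mathbf 1_{K_\rho}\Bigr)\,d\cL^d\geq\Omega_\Phi(\rho).
\]
The same formula for $\Psi$ gives $0\leq\rho^dD_bf(\rho)\leq(n-1)\Omega_\Psi(\rho)$. Both $\Omega_\Phi$ and $\Omega_\Psi$ are non-decreasing. So Lemma~\ref{lem:exchange} yields, with positive constants $c$ and $C$,
\begin{equation}\label{eq:compare}
c\,t^{s-d}\Omega_\Phi(t)\leq F_bD_af(t)=F_aD_bf(t)\leq C\,t^{s-d}\Omega_\Psi(t/a_*).
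\end{equation}

(ii) For a compact set $A$, let $\chi_A(x,\rho)$ be the number of connected components of $A\cap\overline B(x,2\rho)$ that meet the open ball $B(x,\rho)$. Points in distinct components remain in distinct components when the closed ball is slightly enlarged, because a decreasing intersection of continua is connected. Thus $\chi_A$ is lower semicontinuous, and in particular measurable.

The function $\chi_K$ is bounded. If $\rho>\diam K$, it is at most $1$. Otherwise, cover $K$ by the sets $\phi_u(K)$, where $u$ is minimal subject to $\diam\phi_u(K)<\rho$. By the OSC, boundedly many of these meet $B(x,\rho)$ \cite[Section~5.3]{Hut}. Each one that does is connected and lies in $\overline B(x,2\rho)$.

Every component counted by $\chi_{\phi_i(K)}(x,\rho)$ lies in one counted by $\chi_K(x,\rho)$, and each of the latter arises in this way. Hence
\[
\sum_i\chi_{\phi_i(K)}(x,\rho)-\chi_K(x,\rho)
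\]
is non-negative and bounded. It is at least $1$ if $B(x,\rho)$ meets $Z_\Phi$, and it vanishes if $\overline B(x,2\rho)$ misses $Z_\Phi$. The same statements hold for $\Psi$. So the function $f(\rho)=\rho^{-d}\int\chi_K(x,\rho)\,dx$ satisfies
\[
\rho^dD_af(\rho)\geq\cL^d((Z_\Phi)_\rho),\qquad
0\leq\rho^dD_bf(\rho)\leq C\cL^d((Z_\Psi)_{3\rho}).
\]
As in \eqref{eq:compare}, we get $\cL^d((Z_\Phi)_t)\leq C\cL^d((Z_\Psi)_{3t/a_*})$. By considering a maximal $t$-separated subset of $Z_\Psi$, we see that the last volume is at most a constant times $\cL^d((Z_\Psi)_t)$.
\end{proof}

\section{Graph-directed systems and a question}\label{sec:graph}

A graph-directed system \cite{MW} assigns a contracting similitude $\phi_e$ to each edge $e$ of a finite strongly connected directed multigraph. Write $i(e)$ and $t(e)$ for the initial and terminal vertices of $e$. The attractor is the unique family of non-empty compact sets with
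\[
K_v=\bigcup_{i(e)=v}\phi_e(K_{t(e)})\qquad\text{for every vertex }v.
\]
The SSC means that these unions are disjoint. The OSC means that there are non-empty open sets $U_v$ such that each $U_v$ contains the sets $\phi_e(U_{t(e)})$, $i(e)=v$, and these are pairwise disjoint.

Our example treats a union of touching copies as a vertex of its own. This device was used by Rao, Ruan and Xi \cite{RRX} to study Lipschitz equivalence.

\begin{proof}[Proof of Theorem~\ref{thm:graph}\textup{(i)}]
Let $R(x)=-x$, and let $f_k(x)=(x+k)/10$ for $k=\pm1,\pm2,\pm3$. Then $Rf_k=f_{-k}R$. For $J=(-\frac13,\frac13)$, the six intervals $f_k(J)$ lie in $J$ and have disjoint closures. So the equations
\begin{align}
K_1&=f_{-1}K_1\cup f_1K_1\cup f_2K_1\cup f_3K_2,\label{eq:K1}\\
K_2&=f_{-1}K_2\cup f_1K_2\cup f_2K_1\cup f_3K_2\cup Rf_2K_1\cup Rf_3K_2\label{eq:K2}
\end{align}
define a system with the SSC, whose attractor is a pair of Cantor sets.

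Put $P=f_2K_1\cup f_3K_2$. Both $K_2$ and $K_1\cup RK_1$ solve the equation
\[
X=f_{-1}X\cup f_1X\cup P\cup RP.
\]
Its right-hand side is a contraction in the Hausdorff metric, so
\begin{equation}\label{eq:split}
K_2=K_1\cup RK_1.
\end{equation}
This union is not disjoint, since $K_1$ contains the fixed points $\pm\frac19$ of $f_{\pm1}$.

Both of our systems use \eqref{eq:K1} at the first vertex. At the second vertex we modify \eqref{eq:K2} in two ways.
\begin{itemize}
\item For $\Psi$, subdivide $f_2K_1$ and $Rf_2K_1$ according to \eqref{eq:K1}.
\item For $\Phi$, subdivide $f_3K_2$ according to \eqref{eq:K2}, and $f_1K_2$ according to \eqref{eq:split}.
\end{itemize}
In each case $K_2$ is written as a union of six copies of $K_1$ and six copies of $K_2$. So both systems have attractor $(K_1,K_2)$, and both have the graph with adjacency matrix $\left(\begin{smallmatrix}3&1\\6&6\end{smallmatrix}\right)$. The system $\Psi$ satisfies the SSC, and $\Phi$ does not.

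It remains to check the OSC for $\Phi$. Let $U_2=J$ and $U_1=\bigcup_wf_w(f_2J\cup f_3J)$, where $w$ runs over all words in the letters $\pm1$, including the empty word. The system \eqref{eq:K1}--\eqref{eq:K2} satisfies the OSC with these sets. Moreover, $U_1$ and $RU_1=\bigcup_wf_w(f_{-2}J\cup f_{-3}J)$ are disjoint subsets of $U_2$. Hence both subdivisions used for $\Phi$ preserve the OSC.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}\textup{(ii)}]
Let $a_e$ be the ratios of $\Phi$, and define $\mathbf A(z)$ from them as $\mathbf B(z)$ was defined from the $b_e$. Put
\[
M_v(\rho)=\rho^{-d}\cL^d((K_v)_\rho),\qquad
D_v(\rho)=\sum_{i(e)=v}M_{t(e)}(\rho/a_e)-M_v(\rho)\geq0,
\]
and write $\widehat f(z)=\int_0^1\rho^{z-1}f(\rho)\,d\rho$. For $\operatorname{Re}z>d$, a change of variables shows that the vectors $\widehat D(z)$ and $(\mathbf A(z)-I)\widehat M(z)$ differ by an entire function. The corresponding defect for $\Psi$ vanishes near $\rho=0$, so $(\mathbf B(z)-I)\widehat M(z)$ extends to an entire function. Hence $\widehat D$ extends meromorphically to $\mathbb C$, with poles only at zeros of $\det(I-\mathbf B(z))$.

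Under the OSC, the matrix $\mathbf A(s)$ has spectral radius $1$ \cite{MW,Edg}. So there is a positive row vector $(\pi_v)$ with $\pi\mathbf A(s)=\pi$. For $0<\varepsilon<1$, the same change of variables gives
\[
\sum_v\pi_v\int_\varepsilon^1\rho^{s-1}D_v(\rho)\,d\rho\leq\sum_e\pi_{i(e)}a_e^s\int_1^{1/a_e}\rho^{s-1}M_{t(e)}(\rho)\,d\rho.
\]
Thus every integral $\widehat D_v(s)$ converges.

If $\Phi$ fails the SSC at a vertex $v$, then $D_v\geq\cL^d(B(0,1))$ everywhere. The abscissa of convergence $t$ of $\widehat D_v$ therefore lies in $[0,s]$. By Landau's theorem \cite[Chapter~II, \S5]{Wid}, such a transform of a non-negative function has a singularity at its abscissa of convergence. So $t$ is a pole of $\widehat D_v$, and $\det(I-\mathbf B(t))=0$. Finally $t\neq s$, because $\widehat D_v$ is bounded on $(s,\infty)$. This contradicts the hypothesis.
\end{proof}

In the example, $\mathbf B(t)$ fixes the column vector $(1,-1)$ for $t=\log2/\log10$, which is smaller than $s=\log5/\log10$.

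We have not been able to remove the assumption on the linear parts from Theorem~\ref{thm:main}. In the plane, the only cases it leaves open involve a non-abelian group preserving a line or a pair of lines.

\begin{question}
Does Theorem~\ref{thm:main} hold for every pair of affine IFSs with a common attractor?
\end{question}

\begin{thebibliography}{99}

\bibitem{Alg}
A.~Algom, \emph{Affine embeddings of Cantor sets in the plane}, J. Anal. Math. \textbf{140} (2020), 695--757.

\bibitem{AH}
A.~Algom, M.~Hochman, \emph{Self-embeddings of Bedford--McMullen carpets}, Ergodic Theory Dynam. Systems \textbf{39} (2019), 577--603.

\bibitem{BG}
C.~Bandt, S.~Graf, \emph{Self-similar sets. VII. A characterization of self-similar fractals with positive Hausdorff measure}, Proc. Amer. Math. Soc. \textbf{114} (1992), 995--1001.

\bibitem{Edg}
G.~Edgar, \emph{Measure, Topology, and Fractal Geometry}, second edition, Springer, New York, 2008.

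\bibitem{EKM}
M.~Elekes, T.~Keleti, A.~M\'ath\'e, \emph{Self-similar and self-affine sets: measure of the intersection of two copies}, Ergodic Theory Dynam. Systems \textbf{30} (2010), 399--440.

\bibitem{FRX}
D.-J.~Feng, H.-J.~Ruan, Y.~Xiong, \emph{On separation properties for iterated function systems of similitudes}, Methods Appl. Anal. \textbf{30} (2023), 17--26.

\bibitem{FW}
D.-J.~Feng, Y.~Wang, \emph{On the structures of generating iterated function systems of Cantor sets}, Adv. Math. \textbf{222} (2009), 1964--1981.

\bibitem{FHOR}
J.~M.~Fraser, A.~M.~Henderson, E.~J.~Olson, J.~C.~Robinson, \emph{On the Assouad dimension of self-similar sets with overlaps}, Adv. Math. \textbf{273} (2015), 188--214.

\bibitem{Gat}
D.~Gatzouras, \emph{Lacunarity of self-similar and stochastically self-similar sets}, Trans. Amer. Math. Soc. \textbf{352} (2000), 1953--1983.

\bibitem{Hut}
J.~E.~Hutchinson, \emph{Fractals and self-similarity}, Indiana Univ. Math. J. \textbf{30} (1981), 713--747.

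\bibitem{Ma}
C.-Y.~Ma, \emph{Separation conditions for iterated function systems with a common attractor}, preprint (2026), arXiv:2609.17190.

\bibitem{MW}
R.~D.~Mauldin, S.~C.~Williams, \emph{Hausdorff dimension in graph directed constructions}, Trans. Amer. Math. Soc. \textbf{309} (1988), 811--829.

\bibitem{RRX}
H.~Rao, H.-J.~Ruan, L.-F.~Xi, \emph{Lipschitz equivalence of self-similar sets}, C. R. Math. Acad. Sci. Paris \textbf{342} (2006), 191--196.

\bibitem{RRY}
H.~Rao, H.-J.~Ruan, Y.-M.~Yang, \emph{Gap sequence, Lipschitz equivalence and box dimension of fractal sets}, Nonlinearity \textbf{21} (2008), 1339--1347.

\bibitem{Sch}
A.~Schief, \emph{Separation properties for self-similar sets}, Proc. Amer. Math. Soc. \textbf{122} (1994), 111--115.

\bibitem{Wid}
D.~V.~Widder, \emph{The Laplace Transform}, Princeton University Press, Princeton, 1941.

\end{thebibliography}
\end{document}
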